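\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Local recognition of buildings of type $F_4$]{The local recognition of finite buildings of type $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{51E24, 51E12, 20E42, 05E30}
\keywords{Local recognition, Tits geometries, buildings, Hecke algebras}

\begin{abstract}
We prove that a geometry with the diagram and the orders of a finite thick building of type $F_4$ is a building. No group action and no intersection property is assumed. This completes the recognition, by diagram and orders, of finite thick irreducible buildings of rank at least four.
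\end{abstract}

\maketitle

\section{Introduction}

How much of a finite building is encoded in its residues of rank two? Tits \cite{Tits81} showed that a geometry with a Coxeter diagram is covered by a building as soon as its residues of types $C_3$ and $H_3$ are. Brouwer and Cohen \cite{BC} removed the covering in the finite thick case, which settles the types $A_n$, $D_n$ and $E_n$. Type $C_3$ is a true exception: Neumaier's $A_7$-geometry \cite{Neumaier} has the same rank two residues as the building of $\mathrm{Sp}_6(2)$. It is \emph{flat}, meaning that all its points lie on all its planes. For types $C_n$ ($n\geqslant4$) and $F_4$ the problem is therefore to exclude such residues. Aschbacher \cite{Aschbacher} and Yoshiara \cite{Yoshiara} did this for flag-transitive geometries. Without a group it has been done for type $C_n$ with known orders; see the survey \cite{LP}.

We deal with type $F_4$. This is also the exceptional type in the local recognition of Weyl graphs by Gramlich, Hall and Straub \cite{GHS}, who ask for recognition results for the corresponding Chevalley groups. Cohen and Cooperstein \cite{CC} study the recognition of the associated point-line spaces from the neighborhoods of their points. In the following theorem the only local data are the diagram and two integers.

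\medskip
\noindent{\bf Main Theorem.}\\
{\em Let $\Gamma$ be a finite thick geometry of type $F_4$ and order $(x,y)$.
\begin{itemize}
\item If $x=y$, then $x$ is a prime power and $\Gamma$ is the building of $F_4(x)$.
\item If $(x,y)$ is the order of a known generalized quadrangle, then $\Gamma$ is the building of $F_4(q)$ or of ${}^2E_6(q)$ for some $q$.
\item If a single residue of type $C_3$ is a building, then $\Gamma$ is a building.
\end{itemize}}
\medskip

Buildings of type $F_4$ are named up to duality here. The substance of the theorem is the first statement; the others follow from it and from known results on type $C_3$. The difficulty for $x=y$ is that flat residues and polar spaces might occur side by side, and we know of no earlier treatment of this situation without a group. Finiteness is essential, in view of the free constructions in \cite{Struyve}. We do not settle the case in which $x\neq y$ and no generalized quadrangle of order $(x,y)$ is known. There, all residues at points or all residues at symps would have to be neither buildings nor flat.

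The proof plays two estimates against each other. A monodromy argument on a $2$-sphere shows that a flat residue forces many others (Proposition \ref{many}). Positivity and integrality in the Hecke algebra show that there are few (Propositions \ref{kappa} and \ref{few}). The two are compared in Theorem \ref{uniform}. The last section contains applications to other diagrams.

\section{Local recognition of geometries}

Geometries are residually connected, and our terminology follows \cite{Pasini} and \cite{Ronan}. We identify a flag with the set of chambers containing it. This set is a \emph{$J$-residue} of the chamber system, where $J$ is the cotype of the flag. In a finite thick geometry of spherical type all panels of type $i$ have the same size $q_i+1\geqslant3$.

The elements of types $1,2,3,4$ of a geometry of type $F_4$ are called points, lines, planes and symps. Its \emph{order} is $(x,y)$, where $x=q_1=q_2$ and $y=q_3=q_4$. Reversing the types gives the \emph{dual} geometry. A geometry of type $C_3$ has points, lines and planes, and its order is $(q_1,q_3)$. Thus the residue of a symp has type $C_3$ and order $(x,y)$. The residue of a point has type $C_3$ and order $(y,x)$, with symps, planes and lines in the roles of points, lines and planes. The residues of lines and planes are direct sums of residues of smaller rank, and hence are buildings.

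\begin{theorem}[\cite{BC}]\label{BCthm}
A finite thick geometry of spherical type whose residues of type $C_3$ are buildings is a building.\qed
\end{theorem}

We call $(x,y)$ a \emph{known order} if $\{x,y\}$ is one of $\{q,q\}$, $\{q,q^2\}$, $\{q^2,q^3\}$, $\{q-1,q+1\}$ for a prime power $q$. The next result is due to Ott \cite{Ott} for $x=y$ and to Rees and Scharlau in the other cases.

\begin{theorem}[\cite{Ott}, \cite{LP}]\label{Ottthm}
A finite thick geometry of type $C_3$ whose order $(x,y)$ is known or satisfies $x=y$ is a building or flat.\qed
\end{theorem}

We need a few standard properties of flat geometries; compare \cite{Rees}.

\begin{lemma}\label{flat}
Consider a thick flat geometry of type $C_3$ and order $(x,y)$.
\begin{itemize}
\item[(a)] Two points $p\neq p'$ lie on $xy+1$ common lines, and these form an ovoid of the generalized quadrangle at $p$.
\item[(b)] If $x=y$, then any two planes have exactly one common line.
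\item[(c)] If $x=y=2$, then the geometry is the $A_7$-geometry. In particular it is chamber-transitive.
\end{itemize}
\end{lemma}

\begin{proof}
Each of the $(y+1)(xy+1)$ planes contains exactly one line through $p$ and $p'$, which gives (a). Two lines of a plane meet in a point, whose residue is a quadrangle. So two planes share at most one line. For $x=y$ a plane thus shares a line with $x(x^2+x+1)$ planes, that is, with all the others.

The quadrangle of order $2$ has six ovoids, and its points correspond to the pairs of ovoids. Let the $i$-th ovoid arise from $n_i$ points $p'$. Then $n_i+n_j=2$ for $i\neq j$, so all $n_i$ equal $1$. Hence the lines are the $35$ triples of points. The planes are $15$ Fano planes on seven points which pairwise share exactly one line. They therefore form one of the two $A_7$-orbits of Fano planes.
\end{proof}

\section{Galleries}

\subsection{Counting galleries}

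The use of the Hecke algebra in this context goes back to Ott and Liebler; see \cite{Ott}, \cite{LP}. Let $\Gamma$ be a finite thick geometry of spherical type, or just a connected chamber system of that kind. Let $W$ be its Coxeter group. The $i$-adjacency matrices $T_i$ on the chambers satisfy the braid relations and $(T_i-q_i)(T_i+1)=0$. The entry $T_w(c,c')$ counts the galleries from $c$ to $c'$ whose type is a fixed reduced word for $w$. We call these galleries of type $w$.

Put $E_J=\sum_{w\in W_J}T_w$. As $T_iE_J=E_JT_i=q_iE_J$ for $i\in J$, this matrix has a constant entry $\kappa_R$ on $R\times R$ for each $J$-residue $R$. We call the positive integer $\kappa_R$ the \emph{multiplicity} of $R$ and write $\kappa=\kappa_\Gamma$. Row sums show that $\kappa_R|R|$ is the value of the Poincar\'e polynomial of $W_J$ at the $q_i$. By the definition of buildings through a $W$-valued distance, $R$ is a building if and only if $\kappa_R=1$. A flat geometry of order $(x,y)$ has $x^2+x+1$ points, and hence multiplicity $x^2y+1$.

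Let $D=W_JdW_{J'}$ be a double coset with shortest element $d$, and let $K\subseteq J$ be given by $W_K=W_J\cap dW_{J'}d^{-1}$. The elements $w\in D$ that are shortest in $wW_{J'}$ are the reduced products $ud$ with $u\in W_J$ shortest in $uW_K$. Let $X_D$ be the sum of the corresponding $T_w$. For a $J$-residue $U$, a chamber $c\in U$ and a $J'$-residue $V$ with indicator function $1_V$, put
\[ h_D(c,V)=(T_d1_V)(c),\qquad A_D(U,V)=(X_D1_V)(c). \]
So $h_D(c,V)$ counts the galleries of type $d$ from $c$ that end in $V$.

\begin{lemma}\label{count}
The number $h_D(c,V)$ depends only on $V$ and the $K$-residue $R$ of $c$, and $A_D(U,V)$ does not depend on $c$. Moreover,
\begin{itemize}
\item[(a)] $A_D(U,V)=\sum_R(\kappa_U/\kappa_R)\,h_D(R,V)$, summed over the $K$-residues $R\subseteq U$,
\item[(b)] $\kappa_VA_D(U,V)=\kappa_UA_{D^{-1}}(V,U)$,
\item[(c)] $\sum_DA_D(U,V)=\kappa/\kappa_V$, summed over $W_J\backslash W/W_{J'}$.
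\end{itemize}
\end{lemma}

\begin{proof}
For $c'\in V$ the $(c,c')$-entry of $X_DE_{J'}=\sum_{w\in D}T_w$ is $\kappa_VA_D(U,V)$. Summing over $D$ gives (c). For $i\in K$ there is $i'\in J'$ with $T_iT_d=T_dT_{i'}$ and $q_i=q_{i'}$. Hence $T_d1_V$ is constant on $i$-panels. By (c), applied inside $U$, exactly $\kappa_U/\kappa_R$ galleries of the above types $u$ lead from $c$ into $R$. This proves (a) and the independence of $c$. Transposition gives (b).
\end{proof}

\begin{lemma}\label{closed}
Let $c$ be a chamber of a geometry of type $C_3$, order $(x,y)$ and multiplicity $\kappa$. Exactly $\kappa-1$ galleries of type $12321$ from $c$ end on the point of $c$, and exactly $\kappa-1$ galleries of type $323123$ from $c$ end on the plane of $c$. Further, $\kappa-1\leqslant y^3$.
\end{lemma}

\begin{proof}
The non-trivial double cosets of $W_{\{2,3\}}$ are represented by the words $1$ and $12321$, and those of $W_{\{1,2\}}$ by $3$, $323$ and $323123$. A gallery of type $1$ changes the point. A gallery of type $3$ or $323$ stays in a quadrangle and changes the plane. Now apply Lemma \ref{count}.

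Let $\ell_3(w)$ be the number of letters $3$ in a reduced word for $w$. The symmetric matrix $\sum_w(-y)^{-\ell_3(w)}T_w$ is a positive multiple of an idempotent. Its diagonal entry $1-(\kappa-1)/y^3$ is therefore non-negative.
\end{proof}

\subsection{Twisted galleries}

In this subsection all $q_i$ are equal to $q\geqslant2$. In a generalized $n$-gon, a gallery of type $iji\cdots$ and length $n$ determines a unique gallery of type $jij\cdots$ with the same ends. A sequence of braid moves between two reduced words thus induces a bijection between the galleries of these two types that start at a given chamber. Galleries related in this way are called \emph{homotopic}.

\begin{definition}
A gallery of reduced type is \emph{twisted} if it is homotopic to a different gallery with the same word as its type. For a chamber $c$ of a geometry $V$ of type $C_3$, let $\nu(V,c)$ be the proportion of twisted galleries among those from $c$ whose type is the longest element.
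\end{definition}

The proportion does not depend on the reduced word, and it vanishes in a building. The first half of the next proof is Tits' construction from \cite{Tits81}. The second half is Benson's trace argument \cite{Benson}; compare \cite{BC}.

\begin{lemma}\label{twisted}
If $V$ is flat of order $(q,q)$, then $\nu(V,c)>0$.
\end{lemma}

\begin{proof}
Suppose not. Every gallery of reduced type extends to one of longest type, so no gallery from $c$ is twisted. Let $\widetilde V$ be the set of homotopy classes of galleries of reduced type from $c$. It contains $q^{\ell(w)}$ classes of each type $w$.

Given a class $X$ of type $w$ and a set $I$ of at most two types, write $w=w'w''$ with $w''\in W_I$ and $w'$ shortest in $wW_I$. In the absence of twisting, $X$ has a well-defined initial class $X_I$ of type $w'$. Call $X$ and $Y$ $i$-adjacent if $X_{\{i\}}=Y_{\{i\}}$. Passing to the last chamber maps the classes with given $X_I$ isomorphically onto an $I$-residue of $V$. So $\widetilde V$ is a connected chamber system of type $C_3$ that $2$-covers $V$. By its size it has multiplicity $1$, so it is a polar space and the covering has degree $q^3+1$.

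Buildings are $2$-simply connected, so there is a deck transformation $g\neq1$. The covering is injective on residues of rank two. Hence $g$ fixes no point and maps no point to a collinear one. If $A$ is the collinearity matrix of the polar space, then $g(A+1)$ has trace $0$. The eigenvalues of $A+1$ are $\pm q^2$ and, on the constant functions, $1+q(q+1)(q^2+1)$. So the latter number is $q^2$ times an algebraic integer, which is absurd.
\end{proof}

Now let $\Gamma$ have type $F_4$ and order $(q,q)$. We call a point or symp \emph{flat} if its residue is. The Coxeter complex has $48$ vertices $v$ of type $1$ or $4$. Each is a coset of a maximal parabolic subgroup, and we let $w_v$ be its shortest element. Put $v_0=W_{\{1,2,3\}}$. For a chamber $c$ of $\Gamma$, let $P_v(c)$ be the proportion of galleries of type $w_v$ from $c$ whose last chamber contains a flat element of the type of $v$.

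\begin{proposition}\label{many}
Suppose that $\Gamma$ has a flat element, and that the maximum of $\nu$ over all points and symps and their chambers is attained at $(S,c)$, where $S$ is a symp. Then
\[ \sum_{v\neq v_0}P_v(c)\geqslant1. \]
\end{proposition}

The sphere of reduced words used in the proof is that of the coherent monotone paths of \cite{BKS}.

\begin{proof}
Realize the Coxeter complex on the unit sphere of $\mathbb R^4$. Choose $z$ in the base chamber and on no proper subspace spanned by vertices. The half great circles from $z$ to $-z$ are parametrized by their directions $\xi$, which form a $2$-sphere. Each vertex $v$ lies on exactly one half circle, of direction $\xi_v$, and no half circle contains two vertices.

The directions whose half circles meet the $1$-skeleton form an arrangement of great circles on this $2$-sphere, one for each codimension two intersection of walls. Any other direction determines a minimal gallery, and so a reduced word $f(\xi)$ for the longest element of $W$. When $\xi$ crosses a single circle of the arrangement, $f(\xi)$ changes by a braid move. A closed path avoiding the crossing points of the arrangement therefore permutes the $q^{24}$ galleries of $\Gamma$ from $c$ that have its initial word as type. The permutation depends only on the homotopy class of the path in the punctured sphere.

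Consider a small loop around a crossing point $\xi$. Along it, the words split into consecutive segments, one for each simplex of dimension at most two met by the half circle of $\xi$. Each segment is a reduced word for the longest element of the corresponding parabolic subgroup, and each braid move takes place inside one segment. So the loop can only move galleries with a twisted segment. All proper residues except those of points and symps are buildings. Hence the loop acts trivially unless $\xi=\xi_v$ with $v$ of type $1$ or $4$. In that case the segment at $v$ is preceded by a reduced word for $w_v$. By the choice of $(S,c)$, the loop then moves a proportion of at most $\nu(S,c)P_v(c)$ of the galleries.

We claim that the loop around $\xi_{v_0}$ moves every gallery whose first segment $\gamma$, which lies in $S$, is twisted. Project along $v_0$ to the Coxeter complex $\Sigma$ of type $C_3$. The half circles of the loop become half circles from $\bar z$ to $-\bar z$ that make one full turn. Each chamber of $\Sigma$ other than those containing $\pm\bar z$ is met during a single interval of the turn. During that interval the corresponding chamber of the transported gallery does not change. If the loop fixes $\gamma$, we thus obtain a well-defined map from the chambers of $\Sigma$ to those of $S$. Every panel of $\Sigma$ is crossed at some time, so the map sends galleries to galleries of the same type. It therefore commutes with braid moves. As $\gamma$ is the image of a gallery of the building $\Sigma$, it is not twisted. This proves the claim.

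On a sphere, the loop around $\xi_{v_0}$ is a product of conjugates of suitably oriented loops around the other punctures, each taken once. A product of permutations moves at most as many elements as its factors do together. Hence $\nu(S,c)\leqslant\nu(S,c)\sum_{v\neq v_0}P_v(c)$, and $\nu(S,c)>0$ by Lemma \ref{twisted}.
\end{proof}

\section{Local recognition of $F_4(q)$}

\subsection{Geometries with a flat residue}\label{4.1}

Throughout this subsection $\Gamma$ is a geometry of type $F_4$ and order $(q,q)$, $q\geqslant2$, that has a flat symp. If $\Gamma$ also has a flat point, then the duals of all statements hold as well. We abbreviate
\[ m=q^2+q+1,\quad b=(q+1)(q^2+1),\quad r=q^3+1,\quad n=mr(q^4+1)(q^6+1). \]
By Theorem \ref{Ottthm}, every point and every symp is either flat, of multiplicity $r$, or has a polar space as its residue. Counting chambers gives
\begin{equation}\label{mass}
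\sum_{\text{symps }S}\kappa/\kappa_S=n=\sum_{\text{points }p}\kappa/\kappa_p .
\end{equation}

\begin{proposition}\label{incident}
No flat point is incident with a flat symp.
\end{proposition}

\begin{proof}
Let $p$ and $S$ be flat and incident. There are two lines of $S$ through $p$ and a second point. Every symp on $p$ contains both lines, so it is not a polar space and must be flat. Dually, every point of $S$ is flat. By connectedness all points and symps are flat.

Let $T\neq S$ share a plane with $S$. Then $T$ contains all points of $S$ and, as these are flat, all lines of $S$. The planes and symps on a line form a projective plane. So each line of $S$ lies in exactly one plane common to $S$ and $T$. There are thus at least two such planes, and they have no common line. This contradicts Lemma \ref{flat}(b).
\end{proof}

In particular some residue is a polar space. So $q$ is a prime power, and identities in the Hecke algebra can be read off from the building of $F_4(q)$.

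Seen from a symp, there are five double cosets $D_0,\dots,D_4$ leading to symps and three double cosets $D_5,D_6,D_7$ leading to points. The table lists the shortest element $d_i$, the kind of element of the symp that corresponds to a $K$-residue, and the angle from $v_0$. It also gives the number $N_i$ of vertices of the Coxeter complex in this position and the valency $k_i$ in the building.
\[
\begin{array}{c|l|l|r|r|l}
i&d_i&K\text{-residue}&\text{angle}&N_i&k_i\\ \hline
0&\text{empty}&\text{the symp}&0^\circ&1&1\\
1&4&\text{plane}&60^\circ&8&qbr\\
2&43234&\text{point}&90^\circ&6&q^5mr\\
3&4\;323123\;4&\text{plane}&120^\circ&8&q^8br\\
4&43234\;12321\;43234&\text{the symp}&180^\circ&1&q^{15}\\ \hline
5&\text{empty}&\text{point}&45^\circ&6&mr\\
6&4321&\text{line}&90^\circ&12&q^4(q^2+1)mr\\
7&43234\;12321&\text{point}&135^\circ&6&q^{10}mr
\end{array}
\]
We write $h_i$ and $A_i$ for $h_{D_i}$ and $A_{D_i}$. By Lemma \ref{count}(a),
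\begin{equation}\label{div}
A_i(S,V)=\kappa_S\sum_Rh_i(R,V)\qquad(i\neq0,4).
\end{equation}

On functions of symps, $\sum_{w\in D_i}T_w$ acts as $A_i$ times the Poincar\'e polynomial of type $C_3$. So the matrices $A_0,\dots,A_4$ multiply as they do in the building. There we have $A_1A_j=\sum_ip^i_{1j}A_i$, with the intersection numbers (see \cite[Chapter 10]{BCN})
\[
(p^i_{1j})_{i,j}=\begin{pmatrix}
0&k_1&0&0&0\\
1&q-1+q^2m&q^4m&q^7&0\\
0&b&(q-1)b&q^4b&0\\
0&1&qm&k_1-1-qm-q^7&q^7\\
0&0&0&br&(q-1)br
\end{pmatrix}.
\]
The possible joint eigenvalues $(\theta_1,\dots,\theta_4)$ of $A_1,\dots,A_4$ are therefore the valencies, which occur once by connectedness, and the rows of
\begin{equation}\label{eig}
\begin{array}{cccc}
\theta_1&\theta_2&\theta_3&\theta_4\\ \hline
b(q^2+q-1)&q^2m(q^3-1)&q^4b(q^2-q-1)&-q^9\\
-(q^2+1)r&q^2mr&-q^4(q^2+1)r&q^9\\
q^4-1&-q^3(q+1)&-q^3(q^4-1)&q^7\\
-r&0&q^3r&-q^6
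\end{array}
\end{equation}

Put $a_i(S)=A_i(S,S)$. Clearly $a_1(S)=0$. Lemma \ref{closed}, applied in the residues of points, and Lemma \ref{count}(c) give
\begin{equation}\label{diag}
a_2(S)=\kappa_S\sum_{p\in S}(\kappa_p-1),\qquad \kappa/\kappa_S=1+a_2(S)+a_3(S)+a_4(S).
\end{equation}

\begin{lemma}\label{positive}
Let $S$ be a symp without flat points. Then $a_3(S)\leqslant q^4r$ and $\kappa/\kappa_S\leqslant q^8+q^4+1$. If $a_3(S)=0$, then $\kappa/\kappa_S\leqslant q^6+1$.
\end{lemma}

\begin{proof}
By Lemma \ref{count}(b) the $A_i$ are self-adjoint for the inner product with weights $1/\kappa_S$. For each row of \eqref{eig}, the matrix $1+\sum_{i=1}^4(\theta_i/k_i)A_i$ is a positive multiple of an idempotent, so its diagonal is non-negative. Since $a_2(S)=0$, the first two rows yield
\[ 1+\frac{q^2-q-1}{q^4r}\,a_3-\frac{a_4}{q^6}\geqslant0,\qquad
   1-\frac{q^2-q+1}{q^4r}\,a_3+\frac{a_4}{q^6}\geqslant0 . \]
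Their sum gives $a_3\leqslant q^4r$. The first inequality then gives $a_4\leqslant q^8-q^7$, and $a_4\leqslant q^6$ if $a_3=0$. Now use \eqref{diag}.
\end{proof}

\begin{proposition}\label{adjacent}
Two flat symps have no common plane. Every flat symp $S$ satisfies $a_1(S)=a_2(S)=a_3(S)=0$.
\end{proposition}

\begin{proof}
Suppose that the flat symps $S\neq S'$ share a plane. They have the same set $X$ of points. Let $p\in X$. By Proposition \ref{incident} its residue is a polar space $\Pi$, in which $S$ and $S'$ are collinear points.

Let $T$ be a point of $\Pi$ that spans a plane of $\Pi$ with $S$ and $S'$. This plane is a line $l_0$ of $\Gamma$. Choose $p'\in X$ off $l_0$. The lines $ST$ and $S'T$ of $\Pi$ are planes of $\Gamma$ with point set $X$, so they contain lines $l$ and $l'$ through $p$ and $p'$. If $l=l'$, then this plane of $\Pi$ contains $S$, $S'$ and $T$ and equals $l_0$, contrary to the choice of $p'$. Hence $T$ has two lines through $p$ and $p'$. So $T$ is flat, with point set $X$.

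Repeating the argument shows that all points of the plane $l_0$ of $\Pi$ are flat symps with point set $X$. The same then follows for all planes meeting $l_0$ in a line, and so for all of $\Pi$. As $p\in X$ was arbitrary, $X$ is the set of all points of $\Gamma$. Now \eqref{mass} gives $\kappa/r=(q^4+1)(q^6+1)$, which contradicts Lemma \ref{positive}.

Let $S$ be flat. Then $a_2(S)=0$ by Proposition \ref{incident}. A gallery of type $d_3$ from $S$ to $S$ would give two planes of $S$ that are opposite in a symp $T\neq S$. By the first part $T$ is a polar space, so these planes have no common point. This is impossible in $S$.
\end{proof}

\begin{proposition}\label{kappa}
We have $\kappa=r(1+tq^3)$ for an integer $t$ with $0\leqslant t<q^2$. If there is a flat point, then $t=1$. If there is none, then $\kappa$ divides $n$ and $\kappa\leqslant q^8+q^4+1$.
\end{proposition}

\begin{proof}
Let $n'$ be the number of symps. By \eqref{diag}, the trace of $1+A_1+A_2$ is congruent to $n'$ modulo $q^3$. In each row of \eqref{eig} we have $1+\theta_1+\theta_2\equiv0$, whereas $1+k_1+k_2\equiv n$. So $n'\equiv n$. Equation \eqref{mass} gives $\kappa n'\equiv n$, and $n$ is prime to $q$. Hence $\kappa\equiv1\pmod{q^3}$. As $r$ divides $\kappa$, we obtain the integer $t\geqslant0$.

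Let $S$ be a flat symp. Lemma \ref{positive} and Proposition \ref{adjacent} give $\kappa/r\leqslant q^6+1$. If $p$ is a flat point, then $\kappa/r=A_5(S,p)+A_6(S,p)+A_7(S,p)$ is divisible by $r$, by \eqref{div}. The integer $\kappa/r^2$ is less than $r$ and congruent to $1$ modulo $q^3$. So $\kappa=r^2$ and $t=1$.

If there is no flat point, then there are $n/\kappa$ points. Lemma \ref{positive}, applied to a symp that shares a plane with $S$, gives $\kappa\leqslant q^8+q^4+1$. This implies $t<q^2$.
\end{proof}

\begin{lemma}\label{moment}
Let $c$ be a chamber of a flat symp $S$, and let $D$ be $D_2$ or $D_6$. Then
\[ \sum_Vh_D(c,V)\bigl(A_{D^{-1}}(V,S)-1\bigr)=tq^3 . \]
At most $t$ galleries of type $d_2$, and at most $t$ of type $d_6$, lead from $c$ to a flat symp and a flat point, respectively. Every point lies on at most $t+1$ flat symps.
\end{lemma}

\begin{proof}
Let $J=\{1,2,3\}$ and let $d$ be the shortest element of $D$. In the Hecke algebra write
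\[ T_dX_{D^{-1}}E_J=\sum_wz_wT_wE_J, \]
summed over the $w$ that are shortest in $wW_J$. Apply this to $1_S$ and evaluate at $c$. By Proposition \ref{adjacent} only $w=1$ and $w=d_4$ contribute. Since $a_4(S)=tq^3$, we get
\[ \sum_Vh_D(c,V)A_{D^{-1}}(V,S)=z_1+tq^3z_{d_4}. \]

The coefficients can be computed in the building. There, let $T$ be a symp in position $w$ from a chamber $c$. Then $z_w$ is the number of elements $V$ in position $d$ from $c$ that are at angle $90^\circ$ from $T$. Thus $z_1=q^{\ell(d)}$. If $T$ is opposite the symp of $c$, then $V$ must be the midpoint of the unique geodesic from that symp to $T$ through the point (for $D_2$) or the line (for $D_6$) of $c$. Thus $z_{d_4}=1$. Subtracting $\sum_Vh_D(c,V)=q^{\ell(d)}$ gives the identity.

If $h_D(c,V)>0$, then $A_{D^{-1}}(V,S)$ is a positive multiple of $\kappa_V$, by \eqref{div} and Lemma \ref{count}(b). So all terms are non-negative, and each gallery to a flat $V$ contributes at least $q^3$. Finally, the flat symps on a point are pairwise non-collinear in its residue, which is a polar space. They are therefore joined by galleries of type $d_2$.
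\end{proof}

\begin{proposition}\label{few}
Let $c$ be a chamber of a flat symp $S$, and let $v$ be a vertex with $w_v\in D_i$. Then $P_v(c)$ is bounded above as follows.
\[
\begin{array}{c|ccccccc}
i&1&2&3&4&5&6&7\\ \hline
P_v(c)\leqslant&0&t/q^5&r/q^6&(t+1)/q^5&0&1/q^4&2/q^5
\end{array}
\]
\end{proposition}

\begin{proof}
A gallery of type $w_v$ can be taken to consist of a gallery in $S$ followed by one of type $d_i$. So we may assume that $w_v=d_i$. The cases $i=1$ and $i=5$ are Propositions \ref{adjacent} and \ref{incident}. For $i=6,7$ we may assume that there is a flat point, so that $t=1$. The cases $i=2$ and $i=6$ now follow from Lemma \ref{moment}.

For $i=4$ the last five steps take place in the residue of a point. If that point is flat, they end in a symp that is not flat. Otherwise their $q^5$ choices end in distinct symps, of which at most $t+1$ are flat. The case $i=7$ is dual.

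For $i=3$ the first step leads to a symp $T$, which is a polar space. Let $j$ be the number of pairs $(\pi,V)$ with $V$ a flat symp and $\pi$ a plane of both $T$ and $V$. At most $j$ of the $q^7$ continuations end in a flat symp. By Lemma \ref{closed}, each pair $(\pi,V)$ contributes $q^3$ to $h_3(\pi,T)$: step into $V$, return to $\pi$ by a gallery of type $323123$, and step back into $T$. So $q^3j\leqslant a_3(T)$. If there is no flat point, then $a_3(T)\leqslant q^4r$ by Lemma \ref{positive}. Otherwise $a_3(T)\leqslant\kappa=r^2\leqslant q^4r$. Hence $j\leqslant qr$.
\end{proof}

\subsection{Recognition results}

\begin{theorem}\label{uniform}
A geometry of type $F_4$ and order $(q,q)$, where $q\geqslant2$ is an integer, is a building.
\end{theorem}

By Theorems \ref{BCthm} and \ref{Ottthm} it suffices to show that there is no flat element. We do this in two propositions.

\begin{proposition}
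If $q\geqslant3$, then there is no flat element.
\end{proposition}

\begin{proof}
Suppose there is one. After dualizing if necessary, the maximum of $\nu$ is attained at a chamber $c$ of a flat symp. Since $t+1\leqslant q^2$, Propositions \ref{many} and \ref{few} give
\[ 1\leqslant\sum_{v\neq v_0}P_v(c)\leqslant\frac7{q^3}+\frac{8(q^3+1)}{q^6}+\frac{12}{q^4}+\frac{12}{q^5}. \]
The right-hand side decreases with $q$, and for $q=3$ it equals $557/729$.
\end{proof}

\begin{proposition}
If $q=2$, then there is no flat element.
\end{proposition}

\begin{proof}
Suppose, without loss of generality, that $S$ is a flat symp. By Lemma \ref{flat}(c), $\nu$ has the same value at all chambers of all flat elements. So Proposition \ref{many} holds for every chamber $c$ of $S$. Let $Q_i$ be the average over these chambers of $\sum_{w_v\in D_i}P_v(c)$. Then $Q_1=Q_5=0$, and by Lemma \ref{count}(a)
\begin{equation}\label{average}
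Q_2+Q_3+Q_4+Q_6+Q_7\geqslant1,\qquad Q_i=\frac{N_i}{k_i}\sum_{V\text{ flat}}A_i(S,V).
\end{equation}
Here $r=9$ and $n=69615=3^2\cdot5\cdot7\cdot13\cdot17$, and
\[ k_2=2016,\quad k_3=34560,\quad k_4=32768,\quad k_6=5040,\quad k_7=64512 . \]

\emph{Suppose first that there is no flat point.} Then $Q_6=Q_7=0$. By Proposition \ref{kappa}, the number $\kappa=9(1+8t)$ divides $n$ and is at most $273$. So $t=0$ or $t=2$, and Proposition \ref{few} gives $Q_2+Q_4\leqslant15/32$. For a flat symp $V$, the number $A_3(S,V)$ is a multiple of $9$ not exceeding $\kappa/9=1+8t$. If $t=0$, then $Q_3=0$. If $t=2$, then there are $455$ points, each on at most three flat symps. So there are at most $3\cdot455/7=195$ flat symps, and
\[ Q_3\leqslant\frac{8\cdot195\cdot9}{34560}=\frac{13}{32}. \]
In both cases this contradicts \eqref{average}.

\emph{Now suppose that there is a flat point.} Then $t=1$ and $\kappa=81$. By \eqref{mass} at most $859$ points are not flat, and each lies on at most two flat symps. So there are at most $\lfloor2\cdot859/7\rfloor=245$ flat symps. Dually, each symp has at most two flat points, and there are at most $245$ flat points. For every flat $V$ we have $\sum_iA_i(S,V)=9$. Hence
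\[ Q_3+Q_4\leqslant\frac{8\cdot245\cdot9}{34560}=\frac{49}{96},\qquad
   Q_7\leqslant\frac{6\cdot245\cdot9}{64512}=\frac{105}{512}. \]

It remains to bound $Q_2+Q_6$. For a symp $T$, let $n_T$ be the number of common points of $S$ and $T$ in whose residue $S$ and $T$ are opposite. Then $A_2(S,T)=9n_T$ and $A_2(T,S)=\kappa_Tn_T$. Summing the identity of Lemma \ref{moment} over the seven points of $S$ gives
\begin{equation}\label{56}
\sum_Tn_T(\kappa_Tn_T-1)=56 .
\end{equation}
Let $e$ be the sum of the $n_T$ over the flat symps $T$. These symps contribute at least $8e$ to \eqref{56}.

Let $e'$ be the number of flat points $a$ with $A_6(S,a)\neq0$, that is, with $A_6(S,a)=9$. For such a point there are a line $l$ of $S$ and a plane $\rho$ on $l$, not in $S$, with $a$ in $\rho$ but not on $l$. Four of the seven symps on $a$ do not contain $\rho$. Let $T$ be one of them and let $p$ be a point of $l$. As $a$ is flat, $T$ contains the line $l'$ of $\rho$ through $a$ and $p$. In the polar space at $p$, the planes $l$ and $l'$ meet in the line $\rho$. The points $S\in l$ and $T\in l'$ are both off $\rho$, so they are opposite. Thus $n_T\geqslant3$.

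Since a symp has at most two flat points, we find at least $2e'$ such symps $T$. None of them is flat, and each contributes at least $6$ to \eqref{56}. So $8e+12e'\leqslant56$, and in particular $e+e'\leqslant7$. Therefore
\[ Q_2+Q_6=\frac{3e}{112}+\frac{3e'}{140}\leqslant\frac3{16}. \]
Since $\frac3{16}+\frac{49}{96}+\frac{105}{512}=\frac{1387}{1536}<1$, this contradicts \eqref{average}.
\end{proof}

This completes the proof of Theorem \ref{uniform}.

\begin{proof}[Proof of the Main Theorem]
By \cite{Tits74}, the finite thick buildings of type $F_4$ are those of $F_4(q)$, of order $(q,q)$, and those of ${}^2E_6(q)$, of order $(q,q^2)$ or $(q^2,q)$. The finite thick buildings of type $C_3$ have the orders $(q^2,q)$, $(q,q)$, $(q^2,q^3)$ and $(q,q^2)$. So the first statement follows from Theorem \ref{uniform}, and the third follows from the second.

For the second we may assume that $x>y$. A flat symp would have $\kappa_S-1=x^2y>y^3$, contrary to Lemma \ref{closed}. By Theorem \ref{Ottthm} the residues of symps are therefore buildings, and $(x,y)=(q^2,q)$. A generalized quadrangle of order $(q,q^2)$ has no ovoid \cite[1.8.3]{PT}, so no point is flat by Lemma \ref{flat}(a). Theorems \ref{Ottthm} and \ref{BCthm} now show that $\Gamma$ is a building.
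\end{proof}

\section{Applications}

A finite thick geometry of type $C_n$, $n\geqslant4$, is a building if each of its residues of type $C_3$ is a building or flat; see \cite{LP} for this result from the work of Pasini and Rees. Together with Theorems \ref{BCthm} and \ref{Ottthm}, the Main Theorem thus supplies the remaining case of the following statement.

\begin{corollary}
Let $\Delta$ be a finite thick building of irreducible type and rank at least four. Then every geometry with the diagram and the orders of $\Delta$ is a building.\qed
\end{corollary}

The $A_7$-geometry shows that the bound on the rank is sharp. For type $F_4$ the conclusion produces the group $F_4(q)$ or ${}^2E_6(q)$ from hypotheses that mention no automorphism at all.

Tits' theorem \cite{Tits81}, that a geometry is $2$-covered by a building if its residues of types $C_3$ and $H_3$ are, carries the Main Theorem over to non-spherical diagrams. Residues of type $H_3$ do not occur when the panels are finite and thick, by the Feit--Higman theorem.

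\begin{corollary}
Let $M$ be a Coxeter diagram in which every subdiagram of type $C_3$ lies in one of type $F_4$. Let $\Gamma$ be a thick geometry of type $M$ with finite panels whose generalized quadrangles have known orders. Then $\Gamma$ is $2$-covered by a building.\qed
\end{corollary}

This applies to the affine diagram $\widetilde F_4$. Every finite thick geometry of that type with known orders is therefore the quotient of an affine building by a cocompact lattice.

\end{document}
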